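\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\AAA{{\mathcal A}}
\def\FFF{{\mathcal F}}
\def\OT{{\operatorname{OT}}}
\def\Sym{{\operatorname{Sym}}}
\def\Conf{{\operatorname{Conf}}}
\def\tr{{\operatorname{tr}}}

\title[Equivariant log-concavity and Orlik--Terao algebras]
{Equivariant log-concavity fails for reduced Orlik--Terao algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the reduced Orlik--Terao algebra $M$ of a hyperplane
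arrangement, which for a rational arrangement is the intersection cohomology
of the associated hypertoric variety. Matherne, Miyata, Proudfoot and Ramos
conjectured that $M$ is equivariantly log concave for every finite group of
linear symmetries. The conjecture is disproved here: for an explicit
arrangement with coefficients $0,\pm1$, the determinant character occurs in
$M^{221}\otimes M^{223}$ but not in $M^{222}\otimes M^{222}$.

More generally, up to a common factor, the multiplicities of the determinant
in $M^{n-j}\otimes M^{n+j}$ for $j=0,1,\ldots,D$ can be any prescribed
sequence. The proofs combine a product formula with a bound on the shapes
occurring in a plethysm, similar to one used by Hersh and Reiner for sharp
representation stability.
\end{abstract}

\maketitle

\section{Introduction}

Several recent papers seek to lift log-concavity theorems from integers to
group representations \cite{GPY,Gui,GuiXiong,Homan,Li,MMPR}.
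Let $M=\bigoplus_i M^i$ be a graded representation of a finite group $W$.
Call $M$ {\it strongly equivariantly log concave} if
$$
M^{i}\otimes M^{j}\ \text{ is isomorphic to a subrepresentation of }\
M^{i+1}\otimes M^{j-1}
$$
whenever $j\geq i+2$. Call it {\it weakly} equivariantly log concave if this
holds for $j=i+2$.

Let $\AAA$ be a finite set of linear hyperplanes with zero intersection in a
vector space $V$. The {\it Orlik--Terao algebra} $\OT(\AAA)$ is generated by
the reciprocals of the linear forms defining these hyperplanes. It has a
canonical linear system of parameters, and the quotient by this system is the
{\it reduced Orlik--Terao algebra} $M(\AAA)$; see
Section~\ref{OT-section}. The dimensions of the graded pieces of $M(\AAA)$
form the $h$-vector of the broken circuit complex. This sequence is log
concave, by a theorem of Huh \cite{Huh} in characteristic zero and of Ardila,
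Denham and Huh \cite{ADH} for all matroids. The subject of this paper is the
proposed equivariant form of that theorem\footnote{The cited conjecture also
makes a prediction about the Artinian Orlik--Terao algebra, a different
quotient of $\OT(\AAA)$ which is not discussed here.}.

\vskip.1in
\noindent
{\bf Conjecture.} (Matherne, Miyata, Proudfoot, Ramos
\cite[Conjecture 2.13]{MMPR})
{\it If a finite group $W$ acts linearly on $V$ and permutes the hyperplanes
of $\AAA$, then $M(\AAA)$ is strongly equivariantly log concave.}
\vskip.1in

We will see that even the weak form is false. Given a simple graph $\Gamma$,
let $V$ be the $\QQ$-vector space with a coordinate $y_v$ for each vertex and
a coordinate $w_e$ for each edge. Let $\AAA_\Gamma$ consist of the hyperplanes
$$
y_v=0 \quad\text{for each vertex }v,
\qquad
w_e\pm y_u\pm y_v=0 \quad\text{for each edge }e=\{u,v\},
$$
with all four choices of sign. For $L\geq2$, let $\Theta(L,k)$ be the graph in
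which two vertices are joined by one edge and by $k$ internally disjoint paths
with $L$ edges each. Writing $H_L:=\{\pm1\}^L$, the group
$$
W(L,k):=H_1\times(H_L\wr S_k)
$$
preserves $\AAA_{\Theta(L,k)}$, acting by sign changes on the coordinates
$w_e$ and by permutations of the $k$ paths. Let $\det$ denote the determinant
of the action on $V$.

\begin{thm}
\label{main-thm}
Fix $L\geq2$, and set
$$
N:=2^L(2^L-2),\qquad k:=N+1,\qquad p:=2+k(2L-1)-\tfrac12N(L-2).
$$
Let $M=M(\AAA_{\Theta(L,k)})$ and $W=W(L,k)$. Then for $i+j=2p-L+1$,
$$
\langle\,\det\,,\,M^i\otimes M^j\,\rangle_W=
\begin{cases}
2^{L+1}&\text{ if }\{i,j\}=\{p-L+1,\,p\},\\
0&\text{ otherwise.}
\end{cases}
$$
Hence $M$ is not strongly equivariantly log concave for any $L\geq3$.
\end{thm}

\noindent
For $L=3$ this is an arrangement of $692$ hyperplanes in $\QQ^{248}$, and
$\det$ occurs $16$ times in $M^{221}\otimes M^{223}$ and not at all in
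$M^{222}\otimes M^{222}$. Theorem~\ref{refined-thm} below treats
higher-dimensional irreducibles as well.

The conjecture predicts that the multiplicity of any irreducible in
$M^{n-j}\otimes M^{n+j}$ weakly decreases as $j\geq0$ increases. Our second
result says that these multiplicities can follow any pattern.

\begin{thm}
\label{universal-thm}
Let $m_0,m_1,\ldots,m_D$ be nonnegative integers, not all zero. There exist a
connected graph $\Gamma$, a group $W$ of signed permutation matrices
preserving $\AAA_\Gamma$, and positive integers $n,C$, such that
$M=M(\AAA_\Gamma)$ has
$$
\langle\,\det\,,\,M^{n-j}\otimes M^{n+j}\,\rangle_W=C\,m_j
\qquad\text{for }0\leq j\leq D.
$$
\end{thm}

The algebra $M(\AAA)$ is of interest for several reasons.
\begin{itemize}
\item For rational $\AAA$, Braden and Proudfoot \cite{BradenProudfoot}
identified it with the intersection cohomology of the hypertoric variety of
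$\AAA$, with degrees halved.
\item For the braid arrangement it is isomorphic, as a graded
$S_n$-representation, to $H^{2*}(\Conf(n,SU_2)/SU_2)$. This was conjectured by
Moseley, Proudfoot and Young \cite{MPY} and proved by Pagaria \cite{Pagaria}.
Its restriction to $S_{n-1}$ is $H^{2*}(\Conf(n-1,\RR^3))$.
\item It is attached to a linear group action, which is much more restrictive
than an action on a matroid. For instance, the symmetric group acts linearly
on a realization of a uniform matroid only in rank or corank at most one
\cite[\S2]{GPY}.
\end{itemize}

The published evidence for the conjecture comes from the braid arrangement.
There the inclusions hold for $i+j\leq14$, by \cite[Theorem 1.7]{MMPR} together
with Pagaria's theorem. Homan \cite{Homan} reached $i+j\leq19$ for the
restriction to $S_{n-1}$. We know of no earlier counterexample for $M(\AAA)$.
Some numerical log-concavity conjectures for matroids were recently refuted in
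\cite{ChengLiu,DLW,Larson}, and the last two of these papers also use theta
graphs with one short path. That kind of failure cannot occur here, since the
dimensions of the $M^i$ are always log concave.

Our focus on extreme shapes follows Hersh and Reiner \cite{HershReiner}. To locate the
exact onset of representation stability for $H^i(\Conf(n,\RR^d))$, they express
its character through products and plethysms of small pieces, and then bound
the shapes of the irreducibles that those pieces can produce. The shapes at
the edge of the bound are governed by one explicit plethysm; see
\cite[Lemmas 2.2, 2.3 and \S4]{HershReiner}. We use analogous steps to locate
the highest degree in which a given irreducible occurs in $M\otimes M$.

The first step is a product formula. Let
$\epsilon_1,\ldots,\epsilon_L$ be the coordinate characters of $H_L$, and for
$L\geq1$ define
\begin{equation}
\label{Y-definition}
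Y_L:=\frac1x\left(\prod_{e=1}^L\left(x^2+2x+2+x\epsilon_e\right)-2^L\right),
\qquad
Y_L':=Y_L-2^{L-1}.
\end{equation}
Both are characters of genuine $H_L$-representations graded by $x$; see
\eqref{Y-expansion} below.

\begin{thm}
\label{product-thm}
For $L\geq2$ and $k\geq0$, let $M=M(\AAA_{\Theta(L,k)})$ and
$r=\dim V=3+k(2L-1)$. As graded characters of $W(L,k)$,
$$
\sum_i M^i\,x^{r-i}
=x(x+2)\;Y_1\otimes Y_L^{\otimes k}\;-\;2x\;Y_1'\otimes(Y_L')^{\otimes k}.
$$
\end{thm}

\noindent
This is proved in Section~\ref{product-section}, using the trace calculus of
Section~\ref{tools-section}. The bound on shapes is in
Section~\ref{bounding-section}. Section~\ref{remarks-section} lists cases of
the conjecture that our examples leave undecided, including the braid
arrangement itself.

\tableofcontents

\section{Review}

All vector spaces are over $\QQ$, and representations are identified with
their characters. Extending scalars changes none of the multiplicities below.

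\subsection{Wreath products and plethysm}

A reference for this material is \cite[Chap.~I and its Appendices]{Macdonald}.
For a graded representation $U=\bigoplus_d U_d$ of a finite group $H$, write
$U(h;x):=\sum_d\tr(h\,|\,U_d)\,x^d$. The group $H\wr S_k$ acts on
$U^{\otimes k}$, with $S_k$ permuting the factors without signs. If $g$ in
$H\wr S_k$ has underlying permutation $\pi$, then
\begin{equation}
\label{wreath-trace}
U^{\otimes k}(g;x)=\prod_{\text{cycles }c\text{ of }\pi}U(h_c;x^{|c|}),
\end{equation}
where $h_c$ in $H$ is the element by which $g^{|c|}$ acts on one chosen factor
in the cycle $c$.

Let $P$ be a polynomial in $x_1,x_2$ with nonnegative integer coefficients,
regarded as a sum of $P(1,1)$ monomials. The {\it plethysm} $s_\lambda[P]$ is
the Schur function $s_\lambda$ evaluated at these monomials. Writing
$\ell(\nu)$ for the number of parts of a partition $\nu$, one has
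\begin{gather}
\label{plethysm-of-sum}
s_\lambda[P+P']=\sum_{\nu\subseteq\lambda}s_\nu[P]\,s_{\lambda/\nu}[P'],\\
\label{row-bound}
s_\nu[P]\neq0\quad\text{if and only if}\quad\ell(\nu)\leq P(1,1).
\end{gather}

Now let $U$ be bigraded, and let $\xi$ be a linear character of $H$ whose
isotypic component $U_\xi$ has Hilbert series $P$. The
$(\xi,\ldots,\xi)$-isotypic component of $U^{\otimes k}$ under $H^k$ is
$U_\xi^{\otimes k}$. By Schur--Weyl duality, the irreducible character
\begin{equation}
\label{wreath-irreducible}
(h_1,\ldots,h_k;\pi)\longmapsto\xi(h_1)\cdots\xi(h_k)\,\chi^\lambda(\pi)
\end{equation}
therefore has bigraded multiplicity $s_\lambda[P]$ in $U^{\otimes k}$.

\subsection{The Orlik--Terao algebra}
\label{OT-section}

Let $\AAA$ and $W$ be as in the conjecture, with $r=\dim V$, and choose a
linear form $\alpha_H$ defining each $H$ in $\AAA$. The algebra $\OT(\AAA)$ is
graded by giving each $1/\alpha_H$ degree one. It contains the elements
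$$
\theta_v:=\sum_{H\in\AAA}\frac{\alpha_H(v)}{\alpha_H}\qquad(v\in V),
$$
which span a copy of the $W$-representation $V$. By definition,
$M(\AAA):=\OT(\AAA)/(\theta_v:v\in V)$.

A {\it flat} is an intersection $X$ of hyperplanes of $\AAA$. Flats are ordered
by reverse inclusion. If $X$ has codimension $c$, let $\OT_X$ be the span of
the fractions $1/(\alpha_{H_1}\cdots\alpha_{H_m})$ with
$H_1\cap\cdots\cap H_m=X$, repetitions allowed. Let $J_X$ be the span of those
with $m=c$. We use three known facts.

\begin{itemize}
\item[(i)] (Proudfoot and Speyer \cite[Proposition 7]{ProudfootSpeyer})
The algebra $\OT(\AAA)$ is Cohen--Macaulay, and the $\theta_v$, for $v$ in a
basis of $V$, form a system of parameters.
\item[(ii)] (Brion and Vergne \cite{BrionVergne}, Terao \cite{Terao})
One has $\OT(\AAA)=\bigoplus_X\OT_X$, and applying constant coefficient
differential operators gives an isomorphism
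$\Sym(V/X)\otimes J_X\rightarrow\OT_X$.
\item[(iii)] (Orlik and Solomon \cite[\S\S4,5]{OrlikSolomon})
Let $A_X$ be the span of the forms
$d\log\alpha_{H_1}\wedge\cdots\wedge d\log\alpha_{H_c}$ with
$H_1\cap\cdots\cap H_c=X$. For $c\geq1$, it is equivariantly isomorphic to the
only nonzero reduced homology group, in degree $c-2$, of the open interval
$(V,X)$ of flats.
\end{itemize}

These combine into a trace formula. For $S\subseteq\AAA$ put
$X_S:=\bigcap_{H\in S}H$, and if $gS=S$, let $o(S)$ be the number of $g$-orbits
on $S$.

\begin{prop}
\label{trace-prop}
For $g$ in $W$,
$$
\sum_i\tr(g\,|\,M(\AAA)^i)\,x^{r-i}
=\det(-g\,|\,V)\sum_{\substack{S\subseteq\AAA\\ gS=S}}
(-1)^{o(S)}\det(1-xg\,|\,X_S).
$$
\end{prop}

\begin{proof}
For a $g$-stable flat $X$ of codimension $c$, let $\mu_g(X)$ be the M\"obius
function from $V$ to $X$ in the poset of $g$-stable flats. Fact (iii) and the
Hopf trace formula give $\tr(g\,|\,A_X)=(-1)^c\mu_g(X)$, as in
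\cite{Stanley-aspects}; this also holds for $c=0$. Since
$A_X=J_X\otimes\wedge^c(V/X)^*$, it follows that
$$
\tr(g\,|\,J_X)=\mu_g(X)\det(-g\,|\,V/X).
$$
Flats that are not $g$-stable contribute nothing to the trace on $\OT(\AAA)$,
so (ii) gives
$$
\sum_i\tr(g\,|\,\OT(\AAA)^i)\,t^i
=\sum_{gX=X}\frac{t^{c}\,\mu_g(X)\det(-g\,|\,V/X)}{\det(1-tg\,|\,V/X)}.
$$
By (i), the Koszul complex on the $\theta_v$ resolves $M(\AAA)$. Passing to
$M(\AAA)$ therefore multiplies this series by $\det(1-tg\,|\,V)$. Putting
$t=1/x$ and multiplying by $x^r$, the left side of the proposition becomes
$$
\sum_{gX=X}\mu_g(X)\det(-g\,|\,V/X)\det(x-g\,|\,X).
$$
A rational matrix of finite order has the same characteristic polynomial as
its inverse, so $\det(x-g\,|\,X)=\det(-g\,|\,X)\det(1-xg\,|\,X)$.

It remains to see that $\mu_g(X)$ is the sum of $(-1)^{o(S)}$ over all
$g$-stable $S$ with $X_S=X$. Add these sums over all $g$-stable flats $X$
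containing a given $g$-stable flat $X'$. The result is the sum of
$(-1)^{o(S)}$ over all $g$-stable sets $S$ of hyperplanes containing $X'$,
which is $1$ if $X'=V$ and $0$ otherwise. This is the recursion defining
$\mu_g$.
\end{proof}

\section{Tools for computing traces}
\label{tools-section}

The sum in Proposition~\ref{trace-prop} can be evaluated a few coordinates at
a time. Fixing coordinates turns hyperplanes into affine subspaces, which may
coincide, so we allow for this.

\begin{defn}
Let $g$ be a linear automorphism of $V$ of finite order. A {\it $g$-family} is
a finite family $\FFF=(F_i)_{i\in I}$ of affine subspaces of $V$, possibly
empty or repeated, together with a permutation of $I$, also written $g$, such
that $gF_i=F_{g(i)}$. For $S\subseteq I$ put $X_S:=\bigcap_{i\in S}F_i$, and
define
$$
\Sigma(g,\FFF;x):=\det(-g\,|\,V)
\sum_{\substack{S\subseteq I\\ gS=S}}(-1)^{o(S)}\Delta_g(X_S).
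$$
Here $\Delta_g(\varnothing):=0$, and $\Delta_g(X):=\det(1-xg\,|\,\vec X)$ if
$X$ is nonempty with direction space $\vec X$.
\end{defn}

\noindent
Thus Proposition~\ref{trace-prop} says that the graded trace of $g$ on
$M(\AAA)$ is $\Sigma(g,\AAA;x)$.

We also need a standard valuation; compare Ehrenborg and Readdy
\cite{EhrenborgReaddy}. An affine space over $\QQ$ is not a finite union of
proper affine subspaces. Hence the indicator functions $1_X$ of the nonempty
affine subspaces $X$ of a vector space $B$ are linearly independent, and
$$
\int_B1_X:=(1-x)^{\dim X}
$$
extends to a $\QQ[x]$-linear functional on their span. By inclusion-exclusion,
the complement of the coordinate hyperplanes in a $d$-dimensional affine space
has integral $(-x)^d$.

\begin{lem}
\label{calculus-lemma}
Let $\FFF$ be a $g$-family in $V$.
\begin{itemize}
\item[(a)] Suppose $V=B\oplus U$, where $g$ fixes $B$ pointwise and preserves
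$U$. For $z$ in $B$, let $\FFF_z$ be the family of fibers
$\{u\in U:z+u\in F_i\}$. Then
$$
\Sigma(g,\FFF;x)=(-1)^{\dim B}\int_{z\in B}\Sigma(g|_U,\FFF_z;x).
$$
\item[(b)] Suppose $V=U_1\oplus U_2$ and $I=I_1\sqcup I_2$, with all four parts
$g$-stable. If the members indexed by $I_j$ are pulled back from a family
$\FFF_j$ in $U_j$, then
$$
\Sigma(g,\FFF;x)=\Sigma(g|_{U_1},\FFF_1;x)\,\Sigma(g|_{U_2},\FFF_2;x).
$$
\item[(c)] Suppose $V=\bigoplus_{j=0}^{m-1}g^jU_0$ and
$I=\bigsqcup_{j=0}^{m-1}g^jI_0$, where $g^m$ preserves $U_0$ and $I_0$. If the
members indexed by $I_0$ are pulled back from a family $\FFF_0$ in $U_0$, then
$$
\Sigma(g,\FFF;x)=\Sigma(g^m|_{U_0},\FFF_0;x^m).
$$
\end{itemize}
\end{lem}

\begin{proof}
For (a), fix a $g$-stable $S$ with $X_S$ nonempty, and let $B_S$ be the
projection of $X_S$ to $B$. The fiber of $X_S$ over $z$ is a translate of
$\vec X_S\cap U$ when $z$ lies in $B_S$, and is empty otherwise. The quotient
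$\vec X_S/(\vec X_S\cap U)$ has dimension $\dim B_S$, and $g$ acts on it
trivially. Therefore
$$
\Delta_g(X_S)=(1-x)^{\dim B_S}\det(1-xg\,|\,\vec X_S\cap U),
$$
which is the integral of $\Delta_g$ of the fibers. Now sum over $S$ and use
$\det(-g\,|\,V)=(-1)^{\dim B}\det(-g\,|\,U)$.

In (b), each summand factors, as does $\det(-g\,|\,V)$.

For (c), the map $S\mapsto S_0:=S\cap I_0$ is a bijection from $g$-stable
subsets of $I$ to $g^m$-stable subsets of $I_0$. It preserves the number of
orbits, and $X_S=\prod_jg^jX_{S_0}$. Every $g^m$-stable subspace $E$ of $U_0$
satisfies
$$
\det\left(1-xg\,\middle|\,\textstyle\bigoplus_jg^jE\right)
=\det(1-x^mg^m\,|\,E),
$$
so the summands agree. Taking $E=U_0$ and comparing leading coefficients shows
that $\det(-g\,|\,V)=\det(-g^m\,|\,U_0)$.
\end{proof}

\noindent
One special case of (b) will recur. If a member of $\FFF$ is given by an
equation $y=0$ in a coordinate $y$ of $B$, then in (a) it contributes a factor
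of $1$ where $y\neq0$ and $0$ where $y=0$.

\section{Proof of Theorem~\ref{product-thm}}
\label{product-section}

The formula to be proved is repeated here.

\vskip.1in
\noindent
{\bf Theorem~\ref{product-thm}.}
{\it For $M=M(\AAA_{\Theta(L,k)})$ and $r=3+k(2L-1)$,
$$
\sum_i M^i\,x^{r-i}
=x(x+2)\;Y_1\otimes Y_L^{\otimes k}\;-\;2x\;Y_1'\otimes(Y_L')^{\otimes k}.
$$
}

We treat one edge, then one path, then the whole graph. This is an equivariant
version of the familiar series-parallel calculation for theta graphs, as in
Sokal \cite{Sokal}. For nonzero numbers $y,y'$, put $\delta(y,y'):=1$ if
$y=\pm y'$, and $\delta(y,y'):=0$ otherwise.

\begin{lem}
\label{edge-lemma}
Fix nonzero $y,y'$, and let $\FFF$ be the family of the four points
$\pm y\pm y'$ in $\QQ$, indexed by the pairs of signs. Let $h=\pm1$ act on
$\QQ$ and on both signs by multiplication. Then
$$
\Sigma(h,\FFF;x)=x+2+h-\delta(y,y').
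$$
\end{lem}

\begin{proof}
Write $\delta=\delta(y,y')$. If $\delta=0$, the four points are distinct and
nonzero. If $\delta=1$, one opposite pair coincides at $0$, and the other two
points are distinct and nonzero.

Let $h=1$. The empty set contributes $1-x$ to the sum. The nonempty sets $S$
meeting in any one given point contribute $-1$ in total. Hence
$\Sigma=-\left((1-x)-(4-\delta)\right)=x+3-\delta$.

Let $h=-1$. The empty set contributes $1+x$. The stable sets are the unions of
opposite pairs, so a nonempty one has a common point only if it is a pair
coinciding at $0$. Hence $\Sigma=1+x-\delta$.
\end{proof}

\begin{lem}
\label{path-lemma}
Fix $L\geq1$ and nonzero numbers $y_0=a$ and $y_L=b$. In the space with
coordinates $y_1,\ldots,y_{L-1},w_1,\ldots,w_L$, let $\FFF$ be the family given
by the equations $y_i=0$ for $0<i<L$ and $w_e\pm y_{e-1}\pm y_e=0$ for
$1\leq e\leq L$. For $h$ in $H_L$, acting on the $w_e$ by signs,
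$$
\Sigma(h,\FFF;x)=
\begin{cases}
Y_L(h;x)&\text{ if }a\neq\pm b,\\
Y_L'(h;x)&\text{ if }a=\pm b.
\end{cases}
$$
\end{lem}

\begin{proof}
Put $G_e:=x+2+h_e$ and $\delta_e:=\delta(y_{e-1},y_e)$. Apply
Lemma~\ref{calculus-lemma}(a) with $B$ the space of $y$-coordinates, followed
by Lemmas~\ref{calculus-lemma}(b) and \ref{edge-lemma}. This gives
\begin{align*}
\Sigma(h,\FFF;x)
&=(-1)^{L-1}\int\prod_{e=1}^L(G_e-\delta_e)\\
&=\sum_{J\subseteq\{1,\ldots,L\}}(-1)^{L-1+|J|}
  \left(\prod_{e\notin J}G_e\right)\int\prod_{e\in J}\delta_e,
\end{align*}
with the integrals taken over the set where $y_1,\ldots,y_{L-1}$ are nonzero.

Suppose $|J|<L$. The set where $\prod_{e\in J}\delta_e=1$ is a disjoint union
of $2^{|J|}$ pieces, one for each choice of signs in the equations
$y_{e-1}=\pm y_e$ for $e$ in $J$. Each piece is parametrized by $L-1-|J|$ free
nonzero coordinates. The term indexed by $J$ is thus
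$2^{|J|}x^{L-1-|J|}\prod_{e\notin J}G_e$. These terms add up to
$$
\frac1x\left(\prod_{e=1}^L(2+xG_e)-2^L\right)=Y_L(h;x).
$$
If $|J|=L$, the set consists of $2^{L-1}$ points when $a=\pm b$ and is empty
otherwise. This last term is $-2^{L-1}\delta(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product-thm}]
Let $a,b$ be the coordinates of the two end vertices of the paths. Every $g$ in
$W(L,k)$ fixes them, so Lemma~\ref{calculus-lemma}(a) applies with $B=\QQ^2$.
The integrand vanishes where $ab=0$.

Where $ab\neq0$, Lemma~\ref{calculus-lemma}(b) splits the integrand into a
factor for the single edge and a factor for each cycle $c$ of $g$ on the $k$
paths. Lemmas~\ref{calculus-lemma}(c) and \ref{path-lemma} evaluate the factor
for $c$ as $Y_L(h_c;x^{|c|})$ if $a\neq\pm b$, and as $Y_L'(h_c;x^{|c|})$ if
$a=\pm b$. The single edge is the case $L=1$ of Lemma~\ref{path-lemma}.
By \eqref{wreath-trace}, the integrand is the graded trace of $g$ on
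$$
Y_1\otimes Y_L^{\otimes k}\quad\text{if }a\neq\pm b,
\qquad\qquad
Y_1'\otimes(Y_L')^{\otimes k}\quad\text{if }a=\pm b.
$$
The set $\{ab\neq0\}$ has integral $x^2$, and its subset $\{a=\pm b\neq0\}$ has
integral $-2x$. So the two regions have integrals $x^2+2x$ and $-2x$, and
Proposition~\ref{trace-prop} finishes the proof.
\end{proof}

\begin{ex}
For $k=0$ the graph is one edge. The six hyperplanes are those on which two of
the numbers $w+a,\,w-a,\,b,\,-b$ agree, so they form the braid arrangement for
$S_4$. The theorem gives $x^3+(2+\epsilon_1)x^2+2x$, with the expected
dimensions $1,3,2$. In general, $\AAA_\Gamma$ has one copy of this arrangement
for each edge of $\Gamma$, glued along orthogonal pairs of roots.
\end{ex}

\section{Bounding the constituents of the tensor square}
\label{bounding-section}

Hersh and Reiner call a character {\it bounded by $N$} if the shapes of its
constituents have at most $N$ columns. Statement \eqref{row-bound} is the
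transposed bound for the tensor powers of an $N$-dimensional space. The next
lemma describes the shapes that exceed it by one cell. Degrees in $x_1,x_2$
always mean total degrees.

\begin{lem}
\label{one-cell-lemma}
Let $P$ have nonnegative integer coefficients and no terms of degree below
$d$. Let $Q$ and $R$ be its homogeneous parts of degrees $d$ and $d+1$. Suppose
that $\mu$ has exactly $Q(1,1)$ parts, and let $\lambda=(\mu,1)$ have size $k$.
Then
$$
s_\lambda[P]=s_\mu[Q]\cdot R+(\text{terms of degree greater than }kd+1).
$$
\end{lem}

\begin{proof}
By \eqref{plethysm-of-sum}, $s_\lambda[P]$ is the sum of
$s_\nu[Q]\,s_{\lambda/\nu}[P-Q]$ over $\nu\subseteq\lambda$. By
\eqref{row-bound}, only $\nu\subseteq\mu$ contribute. All terms of the summand
for $\nu$ have degree at least $kd+|\lambda/\nu|$, which exceeds $kd+1$ unless
$\nu=\mu$. The summand for $\nu=\mu$ is $s_\mu[Q]\cdot(P-Q)$.
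\end{proof}

We apply this to one isotypic component of the tensor square of a path. For
$J\subseteq\{1,\ldots,L\}$ write $\epsilon_J:=\prod_{e\in J}\epsilon_e$, and put
$\rho:=x^2+2x+2$. Expanding \eqref{Y-definition} gives
$Y_L=\sum_J\phi_J(x)\,\epsilon_J$, where
\begin{equation}
\label{Y-expansion}
\phi_\varnothing=\frac{\rho^L-2^L}{x},
\qquad
\phi_J=x^{|J|-1}\rho^{L-|J|}\quad\text{for }J\neq\varnothing.
\end{equation}
These polynomials have nonnegative coefficients, and
$\phi_\varnothing(0)=L2^L\geq2^{L-1}$. Thus $Y_L$ and $Y_L'$ are genuine
characters.

\begin{defn}
Let $\xi_L:=\epsilon_1\cdots\epsilon_L$. For $\alpha,\beta$ in $\{0,1\}$, let
$P_L^{\alpha\beta}(x_1,x_2)$ be the bigraded multiplicity of $\xi_L$ in the
genuine character
$$
\left(Y_L(x_1)-\alpha2^{L-1}\right)\otimes\left(Y_L(x_2)-\beta2^{L-1}\right).
$$
\end{defn}

\begin{lem}
\label{square-lemma}
For $L\geq1$,
\begin{equation}
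\label{flag-formula}
P_L^{\alpha\beta}=P_L^{00}-2^{L-1}\left(\alpha x_2^{L-1}+\beta x_1^{L-1}\right).
\end{equation}
Furthermore,
\begin{itemize}
\item[(a)] $P_1^{\alpha\beta}=4-\alpha-\beta+x_1+x_2$, and
\item[(b)] for $L\geq2$, all four $P_L^{\alpha\beta}$ have the same homogeneous
part of lowest degree,
$$
Q_L:=2^L\sum_{j=1}^{L-1}\binom Lj x_1^{j-1}x_2^{L-1-j},
$$
which has degree $L-2$ and satisfies $Q_L(1,1)=2^L(2^L-2)$.
\end{itemize}
\end{lem}

\begin{proof}
One has $\epsilon_J\epsilon_{J'}=\xi_L$ exactly when $J'$ is the complement
$J^c$. Therefore
$$
P_L^{00}=\sum_J\phi_J(x_1)\,\phi_{J^c}(x_2).
$$
Replacing $Y_L$ by $Y_L'$ lowers $\phi_\varnothing$ by $2^{L-1}$ and changes
nothing else. In the sum, $\phi_\varnothing$ is multiplied by
$\phi_{\{1,\ldots,L\}}=x^{L-1}$ in the other variable. This proves
\eqref{flag-formula}.

For $L=1$ one has $\phi_\varnothing=x+2$ and $\phi_{\{1\}}=1$, giving (a).

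For (b), the two summands with $J$ or $J^c$ empty have no terms of degree below
$L-1$, and the correction in \eqref{flag-formula} has degree $L-1$. By
\eqref{Y-expansion}, a summand with $|J|=j$ and $0<j<L$ has lowest term
$2^{L-j}x_1^{j-1}\cdot2^jx_2^{L-j-1}$.
\end{proof}

\section{Proof of Theorem~\ref{main-thm}}
\label{main-section}

We restate the formula in question.

\vskip.1in
\noindent
{\bf Theorem~\ref{main-thm}.}
{\it Let $N=2^L(2^L-2)$, $k=N+1$ and $p=2+k(2L-1)-\frac12N(L-2)$. For
$i+j=2p-L+1$, the multiplicity of $\det$ in $M^i\otimes M^j$ is $2^{L+1}$ if
$\{i,j\}=\{p-L+1,p\}$, and is zero otherwise.}
\vskip.1in

It is a special case of a result on a family of irreducibles. For a partition
$\lambda$ of $k$, let $\eta_\lambda$ be the irreducible character of $W(L,k)$
that is $\xi_1$ on $H_1$, and is \eqref{wreath-irreducible} with $\xi=\xi_L$ on
$H_L\wr S_k$. For any irreducible $\eta$, put
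$$
F_\eta(x_1,x_2):=\sum_{i,j}\langle\,\eta\,,\,M^i\otimes M^j\,\rangle_W\;
x_1^{r-i}x_2^{r-j}.
$$

\begin{thm}
\label{refined-thm}
Let $L\geq2$, let $\mu$ have exactly $2^L(2^L-2)$ parts, and let
$\lambda=(\mu,1)$ have size $k$. For $M=M(\AAA_{\Theta(L,k)})$, the homogeneous
part of lowest degree in $F_{\eta_\lambda}$ is
$$
2^{L+1}\,x_1x_2\;s_\mu[Q_L]\;\left(x_1^{L-1}+x_2^{L-1}\right).
$$
\end{thm}

\begin{proof}
Put $c_0(x):=x+2$ and $c_1(x):=-2$. Multiply two copies of the formula in
Theorem~\ref{product-thm}, in the variables $x_1$ and $x_2$. Since
$U^{\otimes k}\otimes(U')^{\otimes k}\cong(U\otimes U')^{\otimes k}$ as
representations of the wreath product, the statement at
\eqref{wreath-irreducible} gives
\begin{equation}
\label{four-terms}
F_{\eta_\lambda}=x_1x_2\sum_{\alpha,\beta\in\{0,1\}}
c_\alpha(x_1)\,c_\beta(x_2)\;P_1^{\alpha\beta}\;s_\lambda[P_L^{\alpha\beta}].
\end{equation}
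Let $R$ be the part of $P_L^{00}$ of degree $L-1$, and put
$f_1:=2^{L-1}x_1^{L-1}$ and $f_2:=2^{L-1}x_2^{L-1}$. By
Lemmas~\ref{square-lemma} and \ref{one-cell-lemma},
$$
s_\lambda[P_L^{\alpha\beta}]=s_\mu[Q_L]\,(R-\alpha f_2-\beta f_1)
+(\text{terms of degree greater than }k(L-2)+1).
$$
The constant term of $c_\alpha(x_1)c_\beta(x_2)P_1^{\alpha\beta}$ is
$4(-1)^{\alpha+\beta}(4-\alpha-\beta)$. Thus \eqref{four-terms} has no terms of
degree below $k(L-2)+3$. Its part of that degree is $4x_1x_2\,s_\mu[Q_L]$ times
$$
4R-3(R-f_2)-3(R-f_1)+2(R-f_1-f_2)=f_1+f_2.
$$
This part is nonzero by \eqref{row-bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Take $\mu=(1^N)$, so that $\lambda=(1^k)$. Each path carries an odd number
$2L-1$ of coordinates, so a permutation of the paths has determinant equal to
its sign. Hence $\eta_\lambda=\det$.

The plethysm $s_\mu[Q_L]$ is the product of all $N$ monomials of $Q_L$. It has
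degree $N(L-2)$ and is symmetric in $x_1,x_2$, so it equals
$(x_1x_2)^{N(L-2)/2}$. Since $r-p=1+\frac12N(L-2)$,
Theorem~\ref{refined-thm} says that the lowest part of $F_{\det}$ is
\begin{equation}
\label{lowest-det}
2^{L+1}(x_1x_2)^{r-p}\left(x_1^{L-1}+x_2^{L-1}\right).
\end{equation}
Its coefficients are the asserted multiplicities. If $L\geq3$, then $\det$
occurs in $M^{p-L+1}\otimes M^p$ but not in $M^{p-L+2}\otimes M^{p-1}$, so $M$
is not strongly equivariantly log concave.
\end{proof}

\begin{ex}
For $L=3$ one has $Q_3=24(x_1+x_2)$, so $N=48$ and $k=49$. The graph has $100$
vertices and $148$ edges, giving $100+4\cdot148=692$ hyperplanes in dimension
$r=248$. Here \eqref{lowest-det} is $16(x_1x_2)^{25}(x_1^2+x_2^2)$. The monomial
$x_1^{26}x_2^{26}$, which records $M^{222}\otimes M^{222}$, is missing.
\end{ex}

\begin{remark}
For any rectangle $\mu=(m^N)$, the plethysm $s_\mu[Q_L]$ is again a monomial.
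So with $L\geq3$ fixed, the conjecture fails for $\Theta(L,mN+1)$ for every
$m\geq1$.
\end{remark}

\section{Proof of Theorem~\ref{universal-thm}}
\label{universal-section}

Here is the statement once more.

\vskip.1in
\noindent
{\bf Theorem~\ref{universal-thm}.}
{\it For nonnegative integers $m_0,\ldots,m_D$, not all zero, there are a
connected graph $\Gamma$, a group $W$ of signed permutation matrices preserving
$\AAA_\Gamma$, and positive integers $n,C$, such that $\det$ has multiplicity
$Cm_j$ in $M^{n-j}\otimes M^{n+j}$ for $0\leq j\leq D$.}
\vskip.1in

The examples of Theorem~\ref{main-thm} can be multiplied by joining their
graphs at a vertex.

\begin{lem}
\label{wedge-lemma}
For positive integers $d_0,\ldots,d_t$, there are a connected graph $\Gamma$
and a group $W$ of signed permutation matrices preserving $\AAA_\Gamma$, such
that the lowest part of $F_{\det}$ has the form
$$
C_0\,(x_1x_2)^{c}\prod_{i=0}^t\left(x_1^{d_i}+x_2^{d_i}\right)
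\qquad\text{with integers }C_0,c>0.
$$
\end{lem}

\begin{proof}
Let $\Gamma_i$ and $W_i$ be the graph and group of Theorem~\ref{main-thm} for
$L=d_i+1$. In each $\Gamma_i$ choose one end vertex of the paths. Identify
these vertices to form $\Gamma$, and let $W:=\prod_iW_i$. The coordinate $a$ of
the common vertex is fixed by $W$.

Fix $g=(g_0,\ldots,g_t)$ in $W$. For a nonzero value of $a$, let $\sigma_i$ be
the value of $\Sigma$ for $g_i$ acting on the corresponding fiber of
$\AAA_{\Gamma_i}$. Scaling identifies these fibers equivariantly, so $\sigma_i$
does not depend on $a$. The set $\{a\neq0\}$ has integral $-x$, so
Lemma~\ref{calculus-lemma}(a),(b) gives
$$
\Sigma(g_i,\AAA_{\Gamma_i};x)=x\,\sigma_i,
\qquad
\Sigma(g,\AAA_\Gamma;x)=x\prod_i\sigma_i.
$$
The determinant character of $W$ is the product of those of the $W_i$. Hence
$F_{\det}$ for $\Gamma$ is $(x_1x_2)^{-t}$ times the product of the polynomials
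$F_{\det}$ for the $\Gamma_i$. Now apply \eqref{lowest-det} to each factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal-thm}]
Let $j_1,\ldots,j_t$ be a list containing $3m_0$ zeros and $6m_j$ copies of $j$
for each $j=1,\ldots,D$. Then $t\geq3$. Choose an integer $T>D$, and apply
Lemma~\ref{wedge-lemma} to
$$
d_0:=(t-2)T+j_1+\cdots+j_t,
\qquad
d_i:=T+j_i\quad\text{for }1\leq i\leq t.
$$
The sum of the $d_i$ is even, so the lowest degree of $F_{\det}$ is $2(r-n)$
for an integer $n$. Substituting $x_1=q^{1/2}$ and $x_2=q^{-1/2}$ into the
lowest part gives
\begin{equation}
\label{q-product}
\sum_j\langle\,\det\,,\,M^{n-j}\otimes M^{n+j}\,\rangle_W\;q^j
=C_0\prod_{i=0}^t\left(q^{d_i/2}+q^{-d_i/2}\right).
\end{equation}
In expanding the product, suppose the positive exponent is chosen for $i=0$ and
for exactly those $i\geq1$ that lie in a set $I$. The resulting exponent is
$$
\sum_{i\in I}d_i+\tfrac12\Bigl(d_0-\sum_{i=1}^td_i\Bigr)
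=(|I|-1)T+\sum_{i\in I}j_i.
$$
This is $-T$ when $I$ is empty, is $j_i$ when $I=\{i\}$, and is at least $T$
otherwise. The remaining terms of the product have the negatives of these
exponents. So the part of \eqref{q-product} with exponents in $[-D,D]$ is
$$
C_0\sum_{i=1}^t\left(q^{j_i}+q^{-j_i}\right)
=6C_0\sum_{j=-D}^Dm_{|j|}\,q^j,
$$
and one can take $C=6C_0$. Finally, $n\geq T>0$, since $q^T$ occurs in
\eqref{q-product}.
\end{proof}

\section{Further questions and remarks}
\label{remarks-section}

\subsection{Equivariant Lefschetz operators}

Gui and Xiong \cite{GuiXiong} prove equivariant log-concavity for polynomial
and exterior algebras by means of an equivariant K\"ahler package, whose
Lefschetz operator supplies the required inclusions. Theorem~\ref{main-thm}
rules out such an operator for $M(\AAA)$ in general. It also rules out
embedding $M^{i-1}\otimes M^{i+1}$ into a direct sum of copies of
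$M^i\otimes M^i$.

\subsection{Unimodular arrangements?}

Our examples are not unimodular. In $\AAA_{\Theta(L,k)}$ with $k\geq1$,
restrict to $w=a+b$ on the single edge, and to $w_e=y_{e-1}-y_e$ along one
path. Restricting further to $y_0=\cdots=y_{L-1}$ on that path leaves all four
of the forms $a,\,b,\,a+b,\,a-b$ among the defining equations.

\begin{qn}
Does the conjecture hold for unimodular arrangements, or at least for graphic
ones?
\end{qn}

\noindent
In particular, nothing here decides the case of the braid arrangement, which is
part of \cite[Conjecture 1.6]{MMPR}.

\subsection{Abelian groups?}

The group $W(L,k)$ is used in two ways. Its abelian subgroup of sign changes
isolates the polynomials $P_L^{\alpha\beta}$. The symmetric group then supplies
the bound \eqref{row-bound}, without which the terms of $Q_L$ alone could
account for the lowest degrees.

\begin{qn}
Is $M(\AAA)$ strongly equivariantly log concave whenever $W$ is abelian?
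\end{qn}

\end{document}
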